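\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\title[Quasi-Hopf algebras with radical of prime codimension]
{On skew derivations of quasi-Hopf algebras with radical of prime codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Gelaki classified the radically graded finite dimensional
complex quasi-Hopf algebras $H$ with radical of odd prime codimension.
Their main theorem says that $H[1]$ has rank at most $1$ over $H[0]$
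unless the associator is trivial. We give a short elementary proof of
this theorem. It takes place inside $H$, and uses neither a reduction to
Hopf algebras nor any theorem on Nichols algebras or quantum groups. The
same method recovers Gelaki's description of the algebras of rank $1$.
\end{abstract}

\maketitle

\section{Introduction}

By \cite{eo}, a finite tensor category over $\C$ whose simple objects are
invertible is the representation category of a basic quasi-Hopf algebra.
The first step in classifying such algebras is to treat the radically
graded ones, $H=\bigoplus_{m\ge 0}H[m]$, and the first case is the one in
which the dimension of $H[0]$ is a prime $p$.

The case $p=2$ was settled in \cite{eg1}. Let $p>2$. If the associator is
trivial, then $H$ is dual to one of the pointed Hopf algebras listed in
\cite{as1}. If it is nontrivial and $H[1]$ has rank $1$ over $H[0]$, then
$H$ is one of Gelaki's algebras $A(q)$ \cite{g}. Etingof and Gelaki
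finished the classification by proving that a nontrivial associator never
occurs in higher rank (\cite{eg2}, Theorem 3.1).

Their proof starts from a minimal counterexample, adjoins a grouplike
element of order $p^2$, and twists the result into a Hopf algebra. A
second extension and a second twist make the braiding matrix symmetric.
The contradiction then comes from the criterion of Andruskiewitsch and
Schneider for a Nichols algebra of Cartan type to be finite dimensional
(\cite{as1}, Theorem 1.1), which rests on the theory of quantum groups at
roots of unity. The later generalizations to cyclic groups \cite{a} and to
diagonal type \cite{hlyy} also pass to ordinary Hopf algebras and apply
classification theorems there.

Our aim is to prove the theorem directly from the axioms. The
quasi-coassociativity axiom yields an automorphism of $H$, together with
skew derivations dual to a basis of $H[1]$ over $H[0]$. Given two basis
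elements $x,y$, we consider a single iterated skew commutator of $y$ with
$x$, whose length is chosen so that it commutes with $H[0]$. Its nilpotency
produces an odd integer $j$ with $0<j<p$, and exchanging $x$ and $y$
produces another such integer $i$. These turn out to satisfy $ij\equiv 4$
modulo $p^2$, which is impossible.

Several ingredients are known. The automorphism and the formula for its
$p$th power appear, in rank $1$, in \cite{g}, Section 3.2. The use of skew
derivations goes back to Nichols \cite{n}. For Nichols algebras, the
computation with skew commutators and their powers in Lemma \ref{odd} is
in Heckenberger \cite{h}, Sections 4.1 and 4.2 (see also \cite{as2},
Lemma 3.7). The final congruence refines the relation $a_{12}a_{21}\equiv4$
modulo $p$ used in \cite{eg2}. What we add is the construction of the skew
derivations on $H$ itself, which replaces the two extensions and the two
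twists, and the choice of commutator with the resulting parity argument,
which replaces the criterion of \cite{as1}.

Section 2 fixes notation and describes $H_\pm(p)$ and $A(q)$. In Section 3
we state the rank theorem, deduce the classification, and then give the
proofs. The examples over $\Z_n^m$ constructed in \cite{eg2}, Section 4,
are independent of this theorem and are not discussed here.

\section{Preliminaries}

The ground field is $\C$, all quasi-Hopf algebras are finite dimensional,
and $p$ is an odd prime.

Our conventions are those of \cite{d}. Thus
$(\varepsilon\ot\id)\Delta=(\id\ot\varepsilon)\Delta=\id$, and the
associator $\Phi$ satisfies
\begin{equation}\label{coass}
(\id\ot\Delta)\Delta(h)=\Phi\,(\Delta\ot\id)\Delta(h)\,\Phi^{-1}.
\end{equation}
The antipode and the distinguished elements are determined by the
remaining data up to the usual gauge transformation (\cite{d},
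Proposition 1.1), so we do not record them.

\subsection{}\label{setup}
A quasi-Hopf algebra $H$ is \emph{radically graded} if it has a grading
$H=\bigoplus_{m\ge0}H[m]$ for which all the structure has degree zero and
$\Rad(H)^k=\bigoplus_{m\ge k}H[m]$ for $k\ge1$. Then $H[0]$ is a
semisimple quasi-Hopf algebra, $H[0]$ and $H[1]$ generate $H$, and
homogeneous elements of positive degree are nilpotent.

Suppose also that $\dim H[0]=p$ and that $H$ is \emph{basic}, i.e., its
simple modules have dimension $1$. Then $H[0]=\Fun(\Z_p)$, with primitive
idempotents $\one_i$, $i\in\Z_p$, and
$\Delta(\one_k)=\sum_{i+j=k}\one_i\ot\one_j$. Let $\chi_i$ be the character
of $H$ with $\chi_i(\one_j)=\delta_{ij}$. It vanishes in positive degrees,
and $\chi_0=\varepsilon$.

The associator is a normalized $3$-cocycle on $\Z_p$. For $j,k\in\Z_p$,
represented by integers in $\{0,\dots,p-1\}$, put $c(j,k):=1$ if
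$j+k\ge p$ and $c(j,k):=0$ otherwise. It is standard that the cocycles
$Q^{-ic(j,k)}$, $Q^p=1$, represent the $p$ classes in $H^3(\Z_p,\C^*)$.
Twisting by an element of $H[0]\ot H[0]$ lets us change the associator by
any coboundary, and does not affect the graded algebra $H$. So we may
assume that
\begin{equation}\label{assoc}
\Phi=\Phi_Q:=\sum_{j,k\in\Z_p}a^{-c(j,k)}\ot\one_j\ot\one_k,
\qquad a:=\sum_{i\in\Z_p}Q^i\one_i .
\end{equation}
The associator is called \emph{nontrivial} if $Q\ne1$.

\subsection{}\label{examples}
The automorphisms of $\Z_p$ act on $H^3(\Z_p,\C^*)\cong\Z_p$ through
multiplication by their squares. Hence $(\Fun(\Z_p),\Phi_Q)$, with
$Q=e^{-2\pi\sqrt{-1}\,s/p}\ne1$, depends up to twist equivalence only on
whether or not $s$ is a square modulo $p$. The two resulting quasi-Hopf
algebras are denoted by $H_+(p)$ and $H_-(p)$.

Let $q$ be a root of unity of order $p^2$, and $Q:=q^p$. The quasi-Hopf
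algebra $A(q)$ of \cite{g} is generated by $\Fun(\Z_p)=\C[a]$ and an
element $x$, subject to $ax=Qxa$ and $x^{p^2}=0$. Its associator is
$\Phi_Q$, and
\begin{equation}\label{Aq}
\Delta(x)=x\ot\sum_{j=0}^{p-1}q^j\one_j
+\sum_{j=0}^{p-1}a^{-c(1,j)}\ot x\one_j .
\end{equation}

\subsection{}
Let $\sigma$ be an automorphism of an algebra. A
\emph{$\sigma$-derivation} is a linear operator $D$ on this algebra such
that $D(uv)=D(u)v+\sigma(u)D(v)$. It satisfies $D(1)=0$ and
\begin{equation}\label{power}
D(z^n)=\sum_{i=0}^{n-1}\sigma(z)^iD(z)z^{n-1-i}.
\end{equation}
In particular, if $D(x)=1$ and $\sigma(x)=tx$ with $t\in\C$, then
\begin{equation}\label{fact}
D^n(x^n)=(n)_t!:=\prod_{i=1}^n(1+t+\dots+t^{i-1}).
\end{equation}
This number is nonzero if $t=1$, and also if $t$ has order greater
than $n$.

\section{Quasi-Hopf algebras with radical of odd prime codimension}

\subsection{The main result}
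The following is Theorem 3.1 of \cite{eg2}.

\begin{theorem}\label{rank}
Suppose that $H$ is a basic radically graded quasi-Hopf algebra with
$\dim H[0]=p$ and nontrivial associator. Then $H[1]$ is a free
$H[0]$-module of rank $0$ or $1$.
\end{theorem}

We prove it in Subsection \ref{proofrank}. The next statement is due to
Gelaki \cite{g}. We reprove it in Subsection \ref{proofone}, so that the
treatment of nontrivial associators is self-contained.

\begin{proposition}\label{rankone}
If the rank in Theorem \ref{rank} is $1$, then $H$ is twist equivalent to
some $A(q)$.
\end{proposition}

Together they give the classification (\cite{eg2}, Theorem 3.2).

\begin{theorem}\label{class}
Every radically graded quasi-Hopf algebra $H$ whose radical has
codimension $p$ is twist equivalent to one of the following:

(a) the dual of a coradically graded pointed Hopf algebra with $p$
grouplike elements (these are listed in \cite{as1}, Theorem 1.3);

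(b) $H_+(p)$ or $H_-(p)$;

(c) $A(q)$, for a root of unity $q$ of order $p^2$.
\end{theorem}

\begin{proof}
As in \cite{eg2}, we use the fact that a semisimple quasi-Hopf algebra of
dimension $p$ is $\Fun(\Z_p)$ with associator given by a $3$-cocycle
(\cite{eno}, Corollary 8.31). Applied to $H[0]$, it shows that $H$ is
basic, so we may take $\Phi=\Phi_Q$. For $Q=1$, $H$ is a Hopf algebra, and
$H^*$ is coradically graded with coradical spanned by the grouplike
elements $\chi_i$. This is case (a). For $Q\ne1$, Theorem \ref{rank} leaves
rank $0$, which is case (b), and rank $1$, which is case (c) by Proposition
\ref{rankone}.
\end{proof}

\subsection{Proof of Theorem \ref{rank}}\label{proofrank}
Keep the notation of Subsection \ref{setup}, with $\Phi=\Phi_Q$ and
$Q\ne1$.

\begin{lemma}\label{der}
There exist an algebra automorphism $\eta$ of $H$, a basis
$x_1,\dots,x_N$ of $H[1]$ over $H[0]$, integers $0<r_k<p$, scalars
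$\lambda_k$, and $\eta^{r_k}$-derivations $\partial_k$ of $H$, such that
$$
\eta(x_k)=\lambda_kx_k,\qquad \lambda_k^p=Q^{r_k},\qquad
\partial_k(x_l)=\delta_{kl}\qquad(1\le k,l\le N).
$$
In particular, each $\lambda_k$ has order $p^2$.
\end{lemma}

\begin{proof}
For $\varphi,\psi\in H^*$ put $T_\varphi:=(\id\ot\varphi)\Delta$ and
$\varphi*\psi:=(\varphi\ot\psi)\Delta=\varphi\circ T_\psi$. Note that
$\varepsilon\circ T_\varphi=\varphi$. Say that $\varphi$ has \emph{type}
$(i,j)$ if $\varphi(h)=\varphi(\one_ih\one_j)$ for all $h$. If
$\varphi,\psi$ have types $(i,j)$, $(k,l)$, then $\varphi*\psi$ has type
$(i+k,j+l)$, and applying $\id\ot\varphi\ot\psi$ to \eqref{coass} gives
\begin{equation}\label{T}
T_{\varphi*\psi}(h)=a^{-c(i,k)}\,T_\varphi T_\psi(h)\,a^{c(j,l)}.
\end{equation}

The map $\eta:=T_{\chi_1}$ is a graded algebra endomorphism with
$\eta(\one_i)=\one_{i-1}$. Since $\chi_j$ has type $(j,j)$ and
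$\chi_j*\chi_1=\chi_{j+1}$, formula \eqref{T} yields
\begin{equation}\label{eta}
T_{\chi_j}=\eta^j\quad(0\le j<p),\qquad \eta^p=\Ad(a).
\end{equation}
Thus $\eta$ is an automorphism of finite order.

For $0\le r<p$, let $W_r$ be the space of functionals of type $(r,0)$ which
vanish outside degree $1$. It is dual to $\one_rH[1]\one_0$. Any $f\in W_r$
satisfies $f(uv)=f(u)\varepsilon(v)+\chi_r(u)f(v)$. As $\Delta$ is
multiplicative, it follows that $T_f$ is an $\eta^r$-derivation. It lowers
degrees by $1$, and so kills $H[0]$.

Moreover, $g:=(\chi_1*f)\circ\eta^{-1}$ lies in $W_r$, and
$g*\chi_1=\chi_1*f$. Applying \eqref{T} to both sides and using the
symmetry of $c$, we get $T_g\eta=\eta T_f$. So conjugation by $\eta$
preserves the space $\{T_f\mid f\in W_r\}\cong W_r$, and is diagonalizable
on it, having finite order. We can therefore choose a basis
$f_1,\dots,f_N$ of $\bigoplus_rW_r$, with $f_k\in W_{r_k}$, such that the
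operators $\partial_k:=T_{f_k}$ satisfy
$$
\partial_k\eta=\lambda_k\eta\partial_k,\qquad\lambda_k\in\C^*.
$$

Let $e_k\in\one_{r_k}H[1]\one_0$ be the dual basis of $H[1]\one_0$. The
element $\partial_k(e_l)=\partial_k(e_l\one_0)=\partial_k(e_l)\one_0$ has
degree $0$ and counit $f_k(e_l)$, so $\partial_k(e_l)=\delta_{kl}\one_0$.
By \eqref{eta}, $\eta^p(e_k)=Q^{r_k}e_k$, and applying $\partial_k$ to this
equality gives $\lambda_k^p=Q^{r_k}$. Now set
$$
x_k:=\sum_{j=0}^{p-1}\lambda_k^{-j}\eta^j(e_k).
$$
Then $\eta(x_k)=\lambda_kx_k$ and
$\partial_k(x_l)=\delta_{kl}\sum_j\one_{-j}=\delta_{kl}$. For each $j$, the
elements $x_k\one_{-j}=\one_{r_k-j}x_k=\lambda_k^{-j}\eta^j(e_k)$ form a
basis of $H[1]\one_{-j}$. Hence the $x_k$ form a basis of $H[1]$ over
$H[0]$, on either side. Finally, $r_k=0$ would give
$\partial_k^n(x_k^n)=n!$ for all $n$ by \eqref{fact}, whereas $x_k$ is
nilpotent.
\end{proof}

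\begin{lemma}\label{odd}
If $k\ne l$, then $\lambda_k^{jr_k+r_l}\lambda_l^{r_k}=1$ for some odd
integer $j$ with $0<j<p$.
\end{lemma}

\begin{proof}
Write $x,\partial,r,\lambda$ for $x_k,\partial_k,r_k,\lambda_k$, and
$y,D,s,\mu$ for $x_l,\partial_l,r_l,\lambda_l$. Define
$$
z_0:=y,\qquad z_{j+1}:=z_jx-x\,\eta^r(z_j),
$$
so that $\eta(z_j)=\lambda^j\mu z_j$. We claim that
$$
\partial(z_j)=0,\qquad D(z_j)=b_jx^j,\qquad\text{where}\quad
b_j:=\prod_{i=0}^{j-1}(1-\lambda^{ir+s}\mu^r).
$$
This holds for $j=0$. If it holds for $j$, then
$\partial(z_{j+1})=\eta^r(z_j)-\eta^r(z_j)=0$ and
$D(z_{j+1})=b_jx^{j+1}-\lambda^s(\lambda^j\mu)^rb_jx^{j+1}
=b_{j+1}x^{j+1}$.

Choose $0<m<p$ with $p\mid mr+s$, and put $z:=z_m$. Then
$\eta^p(z)=Q^{mr+s}z=z$, and hence $\eta^{mr+s}(z)=z$. Since $\partial$
kills the powers of $z$, formulas \eqref{power} and \eqref{fact} give, for
$n\ge1$,
\begin{align*}
\partial^mD(z^n)
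&=b_m\sum_{i=0}^{n-1}\partial^m\bigl(\eta^s(z)^i\,x^m\,z^{n-1-i}\bigr)\\
&=b_m\sum_{i=0}^{n-1}\eta^{mr+s}(z)^i\,\partial^m(x^m)\,z^{n-1-i}
=n\,b_m\,(m)_{\lambda^r}!\;z^{n-1}.
\end{align*}
Take the least $n\ge1$ with $z^n=0$. As $\lambda^r$ has order $p^2>m$, we
conclude that $b_m=0$. That is, $\lambda^{jr+s}\mu^r=1$ for some
$0\le j<m$.

The $p$th power of this equality reads $Q^{r(jr+2s)}=1$. So
$jr\equiv-2s\equiv2mr$ modulo $p$, and $p$ divides $2m-j$. Since
$0<2m-j<2p$, we get $j=2m-p$, which is odd.
\end{proof}

Now suppose that $N\ge2$, and put $r:=r_1$, $s:=r_2$. Fix $q$ with
$q^p=Q$. It has order $p^2$, so $\lambda_1=q^u$ and $\lambda_2=q^v$, where
$u\equiv r$ and $v\equiv s$ modulo $p$. Lemma \ref{odd}, for $(k,l)=(1,2)$
and $(2,1)$, provides odd integers $0<i,j<p$ with
$$
j\,ur\equiv-(us+vr)\equiv i\,vs\pmod{p^2}.
$$
Since $p$ divides $us-vr$, it follows that
$$
ij\,urvs\equiv(us+vr)^2=4\,urvs+(us-vr)^2\equiv4\,urvs\pmod{p^2}.
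$$
As $urvs$ is prime to $p$, we have $ij\equiv4$ modulo $p^2$. Both $ij$ and
$4$ lie strictly between $0$ and $p^2$, so $ij=4$. But $ij$ is odd. Hence
$N\le1$, and Theorem \ref{rank} is proved. \qed

\begin{remark}
For $p=2$ the same computation gives $i=j=0$, which is compatible with
$ij\equiv4$ modulo $p^2$. The theorem does fail in that case, as the
algebra $H(32)$ of \cite{eg1} shows.
\end{remark}

\subsection{Proof of Proposition \ref{rankone}}\label{proofone}
By Lemma \ref{der} and its proof,
$H[1]=\bigoplus_j\one_{j+r}H[1]\one_j$ for some $r\ne0$ in $\Z_p$. Relabel
the idempotents by an automorphism of $\Z_p$ so that $r=1$, and twist the
associator back to the form \eqref{assoc}, with a possibly different
$Q\ne1$. Apply Lemma \ref{der} to the result, and write $x,f,\partial,q$
for $x_1,f_1,\partial_1,\lambda_1$. Then $q^p=Q$, $\one_{j+1}x=x\one_j$,
and $ax=Qxa$.

For degree reasons,
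$$
\Delta(x)=\sum_{j=0}^{p-1}u_j\ot\one_j+\sum_{j=0}^{p-1}v_j\ot x\one_j,
\qquad u_j\in H[1],\quad v_j\in H[0].
$$
By \eqref{eta}, $u_j=T_{\chi_j}(x)=q^jx$. The functional
$f*\chi_j=f\circ\eta^j$ kills $H[0]$ and sends $x\one_i$ to
$q^j\delta_{ij}$. So by \eqref{T},
$$
q^jv_j=T_{f*\chi_j}(x)=a^{-c(1,j)}\,\partial\eta^j(x)=q^ja^{-c(1,j)}.
$$
Thus $\Delta(x)$ is given by \eqref{Aq}.

Next we show that $w:=x^{p^2}$ is zero. Let $X$ and $Y$ be the first and
second terms on the right side of \eqref{Aq}. Then
$$
XY=\sum_{j=0}^{p-1}q^{\,j+1-pc(1,j)}\,xa^{-c(1,j)}\ot x\one_j=qYX.
$$
Also $X^{p^2}=w\ot1$, and $Y^p=a^{-1}\ot x^p$, so that $Y^{p^2}=1\ot w$.
Since $q$ has order $p^2$, the $q$-binomial formula gives
$\Delta(w)=w\ot1+1\ot w$. Take the least $n\ge1$ with $w^n=0$. The
component of $\Delta(w^n)=0$ in $H[p^2]\ot H$ is $n\,w\ot w^{n-1}$, whence
$w=0$.

We obtain a homomorphism $A(q)\to H$ which respects the coproduct, counit
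and associator. It is onto, because $H[0]$ and $x$ generate $H$. The
elements $x^n\one_j$, with $0\le n<p^2$ and $j\in\Z_p$, span $A(q)$. Their
images lie in distinct direct summands $H[n]\one_j$ of $H$, and are
nonzero because $\partial^n(x^n\one_j)=(n)_q!\,\one_j$. So the homomorphism
is an isomorphism. \qed

\end{document}
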